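\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{notation}{Notation}

\newcommand\set[1]{\{#1\}}
\newcommand\chips[2]{\mathrm{sum}_{#1}(#2)}

\title{Ordered partitions and sink-independence of the\\ Chip-firing game on Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perrot and Pham proved that the generating function of the recurrent configurations of an Eulerian digraph is the same for every choice of sink. We give a short, self-contained proof of their theorem. By inclusion--exclusion, the generating function is, up to a fixed factor, a signed sum of monomials indexed by the ordered partitions of the vertex set that have the sink in their first block. In an Eulerian digraph, rotating the blocks does not change the monomial, so any vertex can be brought to the first block. The same formula also relates the generating function to reachability and to the $B$-polynomial of Awan and Bernardi.

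\medskip
\noindent\textbf{Keywords.} Chip-firing game, Eulerian digraph, inclusion--exclusion, ordered partition, recurrent configuration, Sandpile model, Tutte polynomial.
\end{abstract}

\section{Introduction}

One way to carry the Tutte polynomial $T_G(x,y)$ over to directed graphs (digraphs) is to start from an interpretation of it that still makes sense when edges have directions. For $T_G(1,y)$ the Chip-firing game provides one. In this game a vertex is chosen as the sink, and the other vertices pass chips along their out-going arcs. Confirming a conjecture of Biggs, Merino L\'opez \cite{Mer97} showed that on an undirected graph the recurrent configurations of the game, counted by number of chips, give $T_G(1,y)$ up to a power of $y$. In particular the suitably normalized count does not depend on the sink.

Perrot and Pham \cite{PP16} proved that this sink-independence holds on all Eulerian digraphs, and so obtained a partial Tutte polynomial for this class. They construct a bijection between the recurrent configurations for two sinks. It relies on the Sandpile group, on an extremal property of recurrent configurations, and on a delicate symmetry of auxiliary integers called swap numbers.

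Other approaches followed. Chan \cite{Cha18} compared the game with the game without a sink, matching equivalence classes of recurrent configurations in the two models. His argument yields a version of the theorem for all strongly connected digraphs. Through a bijection with arborescences, he also identified the generating function of an Eulerian digraph with its greedoid polynomial. T\'othm\'er\'esz \cite{Tot24} proved that the latter is root-independent by triangulating a root polytope. Grinberg and Liber \cite{GL26} showed, by an elementary comparison of two roots across a cut, that the number of arc sets of a given size in which every vertex can reach the root is root-independent. These last two results are about sets of arcs, and an identification such as Chan's is needed to turn them into statements about recurrent configurations.

In this paper we simply compute the generating function, and read the theorem off the formula. The computation consists of one cancellation and one product of geometric series. It uses no Sandpile group, equivalence classes, game without a sink, arborescences or polytopes. The game enters only through Dhar's classical criterion for recurrence, whose proof we include. Unlike \cite{PP16} and \cite{Cha18}, the argument produces no explicit bijection and is confined to Eulerian digraphs.

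The tools have precedents. Inclusion--exclusion over chains is due to Narushima \cite{Nar82}. Postnikov and Shapiro \cite[Sections 6 and 8]{PS04} applied it to $G$-parking functions, and our Proposition \ref{formula} is, after a change of variables, an instance of their Hilbert series computation. Cyclically ordered partitions index the free resolutions of toppling ideals found by Manjunath and Sturmfels \cite{MS13} for undirected graphs, and by O'Carroll and Planas-Vilanova \cite{OP18} for digraphs. The balance of cuts is also the key fact in \cite{GL26}. What we add is the observation that this balance makes the expansion sink-independent term by term. We have not found this proof in the literature.

Section \ref{game section} fixes the definitions and Section \ref{Eulerian section} recalls Dhar's criterion. The theorem is stated and proved in Section \ref{main section}. Section \ref{properties section} draws further consequences from the formula, and Section \ref{open section} raises two questions.

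\section{The Chip-firing game with a sink}
\label{game section}

Let $G=(V,A)$ be a finite strongly connected digraph with $n$ vertices. Multiple arcs and loops are allowed. For $X,Y\subseteq V$ let $e(X,Y)$ be the number of arcs with tail in $X$ and head in $Y$. We omit braces around single vertices, and write $\deg(v)=e(v,V)$ for the out-degree.

Choose a vertex $s$, the \emph{sink}. A \emph{configuration} is a map $c:V\setminus\set{s}\to\mathbb{N}=\set{0,1,2,\dots}$, giving the number of chips on each vertex. A vertex $v\neq s$ with $c(v)\geq\deg(v)$ may \emph{fire}, which sends one chip along each arc with tail $v$. Chips that reach $s$ disappear. A configuration is \emph{stable} if $c(v)<\deg(v)$ for all $v\neq s$. The only result we quote is the one on which the definition of recurrence rests.

\begin{lem}[{\cite[Lemmas 2.2 and 2.4]{HLMPPW08}}]
\label{convergence}
Every maximal sequence of firings starting from a configuration $c$ is finite, and all such sequences end in the same stable configuration, denoted $c^\circ$.
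\end{lem}

\begin{defi}
A stable configuration $c$ is \emph{recurrent} if for every configuration $a$ there is a configuration $a'$ with $(a+a')^\circ=c$. The set of recurrent configurations for the sink $s$ is denoted $\mathcal{C}_s$.
\end{defi}

\section{Recurrent configurations of an Eulerian digraph}
\label{Eulerian section}

From now on $G$ is \emph{Eulerian}: it is connected and $e(V,v)=\deg(v)$ for every vertex $v$. Such a digraph is strongly connected.

It will be convenient to allow negative numbers of chips. We call a map $x:V\setminus\set{s}\to\mathbb{Z}$ \emph{stable} if $x(v)<\deg(v)$ for all $v\neq s$.

\begin{defi}
A non-empty set $U\subseteq V\setminus\set{s}$ is \emph{forbidden} for $x$ if $x(v)<e(U,v)$ for all $v\in U$.
\end{defi}

Since $e(U,v)$ can only grow with $U$, a union of forbidden sets is forbidden. The next lemma is Dhar's criterion \cite{Dha90}, see also \cite[Section 4]{HLMPPW08}. We give the standard argument for completeness.

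\begin{lem}
\label{Dhar}
A stable map $x:V\setminus\set{s}\to\mathbb{Z}$ belongs to $\mathcal{C}_s$ if and only if it has no forbidden set.
\end{lem}

\begin{proof}
Let $x\in\mathcal{C}_s$. Taking $a=\deg$ in the definition, we see that $x$ is the result of a firing sequence in which every vertex other than $s$ fires. Given a non-empty $U\subseteq V\setminus\set{s}$, let $v$ be the vertex of $U$ whose last firing comes first. From that firing on, $v$ receives a chip along every arc from $U$ and keeps it. So $x(v)\geq e(U,v)$, and $U$ is not forbidden.

Conversely, let $x$ have no forbidden set. Then we can list the vertices other than $s$ as $v_1,\dots,v_{n-1}$, choosing each in turn among those that remain, so that
\[
x(v_i)\geq e(\set{v_i,\dots,v_{n-1}},v_i)\qquad\text{for all } i.
\]
In particular $x\geq 0$. Put $\beta(v)=e(s,v)$. From $x+\beta$ we can fire $v_1,\dots,v_{n-1}$ in this order, because at its turn $v_i$ holds $x(v_i)+e(\set{s,v_1,\dots,v_{i-1}},v_i)\geq\deg(v_i)$ chips. Counting $\beta$, each vertex gains as many chips as it loses, so we end at $x$. Repeating this gives $(x+N\beta)^\circ=x$ for all $N\in\mathbb{N}$.

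Now let $a$ be a configuration, and take an integer $M\geq\deg(v)+a(v)$ for all $v\neq s$. Starting from $x+M^{n-1}\beta$, fire $v_i$ exactly $M^{n-1-i}$ times, for $i=1,\dots,n-1$ in turn. As $x$ is stable, each $v_i$ has an in-neighbor among $s,v_1,\dots,v_{i-1}$, so it holds at least $M^{n-i}$ chips when its turn comes. The firings are therefore legal and leave at least $a(v_i)$ chips on $v_i$. We reach a configuration $a+a'$ with $a'\geq0$, and $(a+a')^\circ=x$ by Lemma \ref{convergence}.
\end{proof}

\section{Sink-independence by rotation of ordered partitions}
\label{main section}

For a map $x:V\setminus\set{s}\to\mathbb{Z}$ put $\chips{s}{x}=\deg(s)+\sum_{v\neq s}x(v)$, and let
\[
F_s(y)=\sum_{c\in\mathcal{C}_s}y^{\chips{s}{c}}.
\]

\begin{notation}
An \emph{ordered partition} $\pi=(V_1,\dots,V_k)$ is a sequence of disjoint non-empty blocks with union $V$. We write $|\pi|=k$ and $U_i=V_i\cup\dots\cup V_k$. An arc goes \emph{forward} if its head lies in a strictly later block than its tail. The number of arcs that do not go forward is
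\[
b(\pi)=\sum_{i=1}^{k}e(U_i,V_i).
\]
Finally, $\Pi_s$ is the set of ordered partitions with $s\in V_1$.
\end{notation}

\textbf{A motivating example.} Let $V=\set{1,2,3}$, with two arcs $1\to2$ and one each of $2\to1$, $2\to3$, $3\to1$. Lemma \ref{Dhar} gives $F_1(y)=F_3(y)=y^2+y^3$. In each column below, the two partitions differ by a rotation of the blocks and have the same value of $b$.
\[
\begin{array}{c|cccccc}
\Pi_1 & 123 & 12|3 & 1|23 & 13|2 & 1|3|2 & 1|2|3\\
\Pi_3 & 123 & 3|12 & 23|1 & 13|2 & 3|2|1 & 3|1|2\\ \hline
(-1)^{|\pi|-1}y^{b(\pi)} & y^5 & -y^4 & -y^3 & -y^3 & y^3 & y^2
\end{array}
\]
The last row adds up to $(y-1)^2(y^2+y^3)$. We show that both facts are general, which proves the following.

\begin{theo}[{\cite[Theorem 1]{PP16}}]
\label{main}
Let $G$ be an Eulerian digraph. The multiset of the numbers $\chips{s}{c}$, for $c\in\mathcal{C}_s$, is the same for all vertices $s$. Equivalently, the polynomial $F_s(y)$ does not depend on $s$.
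\end{theo}

We begin with the cancellation.

\begin{lem}
\label{cancellation}
Let $\mathcal{F}$ be a family of non-empty subsets of $V\setminus\set{s}$ that is closed under union. The sum of $(-1)^{|\pi|-1}$ over all $\pi\in\Pi_s$ with $U_2,\dots,U_{|\pi|}\in\mathcal{F}$ equals $1$ if $\mathcal{F}$ is empty, and $0$ otherwise.
\end{lem}

\begin{proof}
These partitions correspond bijectively to the chains $U_2\supsetneq\dots\supsetneq U_{|\pi|}$ in $\mathcal{F}$, including the empty chain. If $\mathcal{F}$ is empty, that is the only chain. Otherwise $\mathcal{F}$ has a greatest member, and adding or removing this member pairs off chains of opposite signs.
\end{proof}

\begin{prop}
\label{formula}
For every vertex $s$,
\begin{equation}
\label{eq:formula}
(y-1)^{n-1}F_s(y)=\sum_{\pi\in\Pi_s}(-1)^{|\pi|-1}\,y^{b(\pi)}.
\end{equation}
\end{prop}

\begin{proof}
Both sides are polynomials, so we may assume that $y$ is a real number greater than $1$. For $\pi\in\Pi_s$ let $X_\pi$ be the set of stable maps $x:V\setminus\set{s}\to\mathbb{Z}$ for which $U_2,\dots,U_{|\pi|}$ are all forbidden. Lemma \ref{Dhar}, together with Lemma \ref{cancellation} applied to the forbidden sets of each stable $x$, gives the identity of indicator functions
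\begin{equation}
\label{eq:indicator}
\mathbf{1}_{\mathcal{C}_s}=\sum_{\pi\in\Pi_s}(-1)^{|\pi|-1}\,\mathbf{1}_{X_\pi}.
\end{equation}

Since $U_1=V$, stability means $x(v)<e(U_1,v)$ for all $v\neq s$. Thus, at a vertex $v\in V_i\setminus\set{s}$, membership in $X_\pi$ requires $x(v)<e(U_j,v)$ for $j=1,\dots,i$. The last of these inequalities implies the others, so
\[
X_\pi=\set{x:\ x(v)<e(U_i,v)\text{ for all $i$ and all } v\in V_i\setminus\set{s}}.
\]
This is a product of $n-1$ half-lines of integers. Using $\sum_{j=-\infty}^{m-1}y^j=y^m/(y-1)$ and $\deg(s)=e(U_1,s)$, we get
\[
\sum_{x\in X_\pi}y^{\chips{s}{x}}
=y^{e(U_1,s)}\prod_{i}\ \prod_{v\in V_i\setminus\set{s}}\frac{y^{e(U_i,v)}}{y-1}
=\frac{y^{b(\pi)}}{(y-1)^{n-1}}.
\]
Multiplying \eqref{eq:indicator} by $y^{\chips{s}{x}}$ and summing over all $x$ yields \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
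Rotate $(V_1,V_2,\dots,V_k)$ to $(V_2,\dots,V_k,V_1)$. The arcs leaving $V_1$ stop going forward, the arcs entering $V_1$ start going forward, and no other arc is affected. So $b$ changes by
\[
e(V_1,V\setminus V_1)-e(V\setminus V_1,V_1)=e(V_1,V)-e(V,V_1)=0,
\]
because $G$ is Eulerian. Given vertices $s$ and $t$, rotate each $\pi\in\Pi_s$ until the block containing $t$ comes first. This is a bijection from $\Pi_s$ to $\Pi_t$ that preserves $|\pi|$ and $b(\pi)$. By \eqref{eq:formula}, $F_s=F_t$.
\end{proof}

\section{Further properties of the generating function}
\label{properties section}

We may now write $F_G$ for $F_s$. The partial Tutte polynomial $\mathcal{T}_G(y)$ of \cite{PP16} is $F_G(y)$ divided by a power of $y$. An ordered partition with $k$ blocks has $k$ distinct rotations, exactly one of which lies in $\Pi_s$. Hence \eqref{eq:formula} can be written without mentioning a sink:
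\begin{equation}
\label{eq:sinkfree}
(y-1)^{n-1}F_G(y)=\sum_{\pi}\frac{(-1)^{|\pi|-1}}{|\pi|}\,y^{b(\pi)},
\end{equation}
where $\pi$ ranges over all ordered partitions of $V$. We record three consequences. The first is known from \cite{Tot24} combined with \cite{Cha18}.

\begin{prop}
Reversing all the arcs of $G$ does not change $F_G$.
\end{prop}

\begin{proof}
Reverse the order of the blocks in \eqref{eq:sinkfree} as well. The same arcs then go forward.
\end{proof}

The second is a form of Chan's identification of $F_G$ with the greedoid polynomial \cite{Cha18}.

\begin{prop}
Let $\mathcal{R}_s$ be the family of sets $S\subseteq A$ such that every vertex is reachable from $s$ using arcs of $S$. Then
\[
(y-1)^{n-1}F_G(y)=\sum_{S\in\mathcal{R}_s}(y-1)^{|S|}.
\]
In particular $F_G(2)=|\mathcal{R}_s|$.
\end{prop}

\begin{proof}
For $S\subseteq A$ let $\mathcal{F}_S$ consist of the non-empty subsets of $V\setminus\set{s}$ that no arc of $S$ enters from outside. This family is closed under union, and it is empty exactly when $S\in\mathcal{R}_s$. For $\pi\in\Pi_s$, the sets $U_2,\dots,U_{|\pi|}$ all lie in $\mathcal{F}_S$ exactly when no arc of $S$ goes forward. The sum of $(y-1)^{|S|}$ over such sets $S$ is $y^{b(\pi)}$. By Lemma \ref{cancellation}, $\sum_{S\in\mathcal{R}_s}(y-1)^{|S|}$ therefore equals the right-hand side of \eqref{eq:formula}.
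\end{proof}

The third concerns the polynomial $B_G(q,y,z)$ of Awan and Bernardi \cite{AB20}. For a positive integer $q$, it is the sum over all maps $f:V\to\set{1,\dots,q}$ of $y^{\mathrm{asc}(f)}z^{\mathrm{des}(f)}$, where $\mathrm{asc}(f)$ and $\mathrm{des}(f)$ count the arcs along which $f$ strictly increases and strictly decreases.

\begin{prop}
The polynomial $(y-1)^{n-1}F_G(y)$ is the coefficient of $q^1$ in $y^{|A|}B_G(q,1/y,1)$.
\end{prop}

\begin{proof}
Grouping the maps $f$ by the ordered partition formed by their non-empty level sets gives $y^{|A|}B_G(q,1/y,1)=\sum_\pi\binom{q}{|\pi|}y^{b(\pi)}$. The coefficient of $q^1$ in $\binom{q}{k}$ is $(-1)^{k-1}/k$, so the claim follows from \eqref{eq:sinkfree}.
\end{proof}

\section{Two open questions}
\label{open section}

We have traced sink-independence to a single fact: choosing the sink amounts to choosing where to cut a cyclically ordered partition. The rotation step needs every cut to be balanced, so it does not reach Chan's theorem on strongly connected digraphs.

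\begin{ques}
Does the polynomial of \cite{Cha18} have an expansion like \eqref{eq:sinkfree} for every strongly connected digraph?
\end{ques}

Our bijection acts on partitions, whereas that of Perrot and Pham acts on configurations.

\begin{ques}
Can the bijection of \cite{PP16} be recovered by combining the rotation with the pairing in the proof of Lemma \ref{cancellation}?
\end{ques}

\end{document}
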